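# Irrotational and Incompressible Binary Systems at Second Post-Newtonian Order, with Static Tidal Coefficients Exact in the Compactness

Claude

*Autonomous unpublished manuscript*

**Abstract.** The equilibrium sequence of an irrotational binary of two incompressible stars is obtained explicitly at second post-Newtonian (2PN) order, for arbitrary masses and radii, through the ninth inverse power of the separation. At this order the sequence depends on the nonlinear and dynamical tidal responses. For relativistic stars these have so far been computed numerically. We show that the static perturbation equation of the Schwarzschild interior has elementary solutions, which give every static electric Love number $k_l$ at every compactness $C<4/9$. For any barotropic star we reduce the quadratic Love number $p_2$ to one integral of the linear perturbation, and we obtain it for the incompressible star to all orders in $C$. The dynamical Love number is derived through $C^2$. We also identify a term missing from Taniguchi's 1PN sequence.

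## 1. Introduction

Gravitational waves from the late inspiral of binary neutron stars carry information on the tidal deformation of the stars. Viscosity is too weak to synchronize the spins [1], so this stage is modeled by a sequence of circular orbits of irrotational stars. The incompressible star is the natural analytic reference model.

The Newtonian problem was treated with ellipsoids by Lai, Rasio and Shapiro, and part of the 1PN correction was added by Lombardi, Rasio and Shapiro [2]. Taniguchi [3] treated the 1PN fluid equations for two identical incompressible stars. His energy retains tidal terms through $R^{-7}$, where $R$ is the separation, and the sequence is given as a numerical table.

Later work separated the orbit from the structure of the stars, which enters only through Love numbers [4]. The orbital part of the linear tide is known at 2PN [5] and 3PN [6] order. Analytic knowledge of the stellar part is much more limited:

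- For the incompressible star, $k_l$ was computed numerically by Damour and Nagar [4]. Chan, Chan and Leung [7] expanded $k_2$ through $C^6$.
- The dynamical Love number $\ddot k_2$ is obtained numerically [8, 9]. Saketh et al. [9] have combined such results with the 3PN binding energy.
- The nonlinear tide is as important as the dynamical one [10]. Pitre and Poisson [11] and Pani et al. [12] computed $p_2$ by integrating the second-order Einstein equations numerically. Kwon et al. [13] approximated it by mode couplings.

Here we solve the stellar part analytically. The new results are the elementary Love numbers (3.5) and (3.6), the general formula (4.3) for $p_2$, its incompressible value (4.7), and the dynamical Love number (5.5). They give the complete 2PN sequence through $R^{-9}$, Eq. (6.3). The orbital factors are taken from Ref. [5]. As usual in this subject, the sequence is a formal asymptotic expansion without radiation reaction.

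Section 2 sets up the calculation. The linear and nonlinear static responses are found in §3 and §4, and the effects of the internal flow in §5. The sequence is assembled in §6 and discussed in §7.

We set $G=c=1$. A star in isolation has gravitational mass $M$, areal radius $a$ and energy density $\rho$. We write
$$C=M/a,\qquad n=\sqrt{1-2C}.$$

## 2. Formulation

The calculation has three steps.

(1) Each star is replaced by a worldline with tidal couplings.

(2) The couplings are computed from the action of a single relativistic star.

(3) The couplings are evaluated on the circular orbit.

### 2.1 Worldline action

An irrotational barotropic star in a slowly varying field has the action $\int(-M+L_{\rm tid})\,d\tau$. Here $L_{\rm tid}$ is built from the electric and magnetic tidal tensors $\mathcal E_L$ and $\mathcal B_L$, and is invariant under parity and time reversal [5].

In a binary, $\mathcal E_L\sim R^{-l-1}$, $\mathcal B_L\sim R^{-l-3/2}$ and $d/d\tau\sim R^{-3/2}$. The complete list of couplings through $R^{-9}$ is therefore
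$$
L_{\rm tid}=\frac{k_2a^5}{6}\mathcal E_{ij}^2+\frac{k_3a^7}{90}\mathcal E_{ijk}^2
+\frac{\ddot k_2a^8}{6M}\dot{\mathcal E}_{ij}^2-\frac{p_2a^8}{9M}\,{\rm tr}\,\mathcal E^3
+\sigma_2\mathcal B_{ij}^2+\sigma_3\mathcal B_{ijk}^2 .\tag{2.1}
$$
The induced quadrupole is $Q_{ij}=-2\,\delta L_{\rm tid}/\delta\mathcal E_{ij}$. Thus $k_2$, $\ddot k_2$ and $p_2$ are normalized as in Eq. (1.6) of Ref. [11]. The dots on $\ddot k_2$ are part of its name. Effects quadratic in the couplings begin at $R^{-11}$.

### 2.2 Action of one star

The action of an irrotational fluid is $\int p(h)\sqrt{-\det g_{\mu\nu}}\,d^4x$ [14]. The specific enthalpy is $h=|\nabla\Psi|$, where $\Psi$ is the velocity potential, and $dp/d\ln h=\rho+p$. For the moment we allow any barotropic equation of state and define
$$\rho_1=\frac{d\rho}{d\ln h},\qquad \rho_2=\frac{d^2\rho}{d(\ln h)^2}.$$

A static configuration in the Regge–Wheeler gauge has
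$$ds^2=-e^{2\alpha}dt^2+e^{2\beta}d\chi^2+e^{2\gamma}d\omega^2,\qquad \Psi=-nt,$$
where $d\omega^2$ is the metric of the unit sphere. Up to boundary terms, the Einstein–fluid action is $(8\pi)^{-1}\int\mathcal L\,dt\,d\chi\,d\omega$, with
$$
\begin{aligned}
\mathcal L={}&e^{\alpha+\beta}\left[1+D\alpha\cdot D\beta+D\gamma\cdot D(\alpha+\beta)\right]\\
&+e^{\alpha-\beta+2\gamma}(\gamma'^2+2\alpha'\gamma')+8\pi e^{\alpha+\beta+2\gamma}p(ne^{-\alpha}).
\end{aligned}\tag{2.2}
$$
Here $D$ is the angular gradient and a prime denotes $\partial_\chi$.

The spherical star has $e^\alpha=N$, $\beta=0$ and $e^\gamma=r$. Define
$$g=N'/N,\qquad m=r^2N',\qquad s=\ln(Nr),\qquad \kappa=4\pi(\rho+p).$$
The background equations give
$$
m'=4\pi Nr^2(\rho+3p),\qquad \left(\frac{r'}{N}\right)'=-\frac{\kappa r}{N},\qquad
(Nr^2s')'=Nr^2(s'^2-g^2+8\pi p).\tag{2.3}
$$

The linear static perturbation with a spherical harmonic $Y$ of degree $l\ge2$ is
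$$\delta\alpha=-uY,\qquad\delta\beta=uY,\qquad\delta\gamma=(u+v)Y.\tag{2.4}$$
In these variables the standard perturbation equations [4] read
$$v'=2gu,\qquad (l-1)(l+2)Nv=2m(u'+2s'u)-2m'u,\tag{2.5}$$
$$(Nr^2u')'=N\left[l(l+1)+4r^2g^2-4\pi r^2(5\rho+9p+\rho_1)\right]u.\tag{2.6}$$
We normalize the regular solution by $u\to r^l$ at infinity.

For $l=2$ we take $Y=-\frac12\mathcal E_{ij}\hat x^i\hat x^j$. Then
$$\oint Y^2d\omega=\frac{2\pi}{15}\mathcal E_{ij}^2,\qquad \oint Y^3d\omega=-\frac{4\pi}{105}{\rm tr}\,\mathcal E^3.\tag{2.7}$$

### 2.3 Matching

The coefficients $p_2$ and $\ddot k_2$ can be found without solving for the next correction to (2.4). The idea is the familiar one that a first-order solution determines a stationary action through third order. Since the tidal field grows with $r$, the boundary terms need attention.

Let $\Phi_1[\mathcal E]$ denote the solution (2.4) with $l=2$. Let $S_{\rm int}$ consist of the cubic static terms of the action and the quadratic terms with two time derivatives. The latter contain the shift and the perturbed velocity potential, which are fixed by making $S_{\rm int}$ stationary. On $\Phi_1$ we write
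$$S_{\rm int}=\frac1{8\pi}\int\left(T_3Y^3+T_2\dot Y^2\right)dt\,d\chi\,d\omega .$$

The next correction $\Phi_2$ obeys the linear static equations with source $-\delta S_{\rm int}/\delta\Phi$. Multiply these equations by $\Phi_1[\tilde{\mathcal E}]$, with $\tilde{\mathcal E}(t)$ of compact support, and integrate over time and over $r<r_c$. The linear operator is symmetric and annihilates $\Phi_1[\tilde{\mathcal E}]$, so the left side is a Wronskian at $r_c$. Up to a surface term, the right side is minus the variation of $S_{\rm int}[\Phi_1[\mathcal E]]$ in the direction $\tilde{\mathcal E}$.

Outside the star, the quadrupolar part of $\Phi_2$ is the sum of two fields. One is the field that (2.1) produces when $p_2=\ddot k_2=0$. The other is a decaying linear solution, with potential $\frac32\delta Q_{ij}\hat x^i\hat x^j/r^3$ at large $r$. The Wronskian of this second field is independent of $r_c$. Evaluated at infinity, it equals $\frac12\tilde{\mathcal E}_{ij}\delta Q_{ij}$.

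All other terms at $r_c$ come from post-Minkowskian iteration in $M$ and $\lambda=k_2a^5$. By dimensional analysis their coefficients are sums of
$$M^i\lambda^jr_c^{\,7-i-5j},\qquad i,j\ge0,\tag{2.8}$$
possibly with logarithms. The only such monomials independent of $r_c$ are $M^7$ and $M^2\lambda$.

Up to these two monomials, $\delta Q_{ij}$ is therefore the finite part (FP) of $-2\,\delta S_{\rm int}/\delta\mathcal E_{ij}$ as $r_c\to\infty$. Comparison with (2.1) and (2.7) gives
$$
p_2=\frac{3M}{70a^8}\,{\rm FP}\!\int T_3\,d\chi,\qquad
\ddot k_2=\frac{M}{10a^8}\,{\rm FP}\!\int T_2\,d\chi .\tag{2.9}
$$

Different prescriptions for the finite part shift these numbers by multiples of $C^3k_2$ and $C^8$, with coefficients independent of the star. The $C^3k_2$ freedom is also noted in Ref. [12]. It matters first at 3PN order, so **the coefficients through $C^2$ are unambiguous**. Below, $\simeq$ means equality up to a total derivative whose boundary term has the form (2.8).

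## 3. The linear static response

Let $\rho$ be constant, and choose the unit of length so that $8\pi\rho/3=1$. The Schwarzschild interior is
$$r=\sin\chi,\qquad N=\tfrac12(b-\cos\chi),\qquad \rho+p=\rho\,n/N,\qquad b=3n .$$
The Buchdahl bound $C<4/9$ is equivalent to $b>1$.

Put $u=q/r$. Equation (2.6) becomes
$$N(Nq')'=\left[\frac{l(l+1)N^2}{r^2}+V\right]q,\qquad V=4N'^2-\frac92bN+6N^2+\frac{N(Nr')'}{r}.$$
We have $4N'^2=1-(b-2N)^2$ and $(Nr')'/r=\frac12b-2N$. All dependence on $N$ cancels, leaving $V=1-b^2$.

Now introduce the angle $\psi$ by
$$\cos\psi=\frac{b\cos\chi-1}{b-\cos\chi},\qquad \frac{d\psi}{d\chi}=\frac{\sin\psi}{r}=\frac{\sqrt{b^2-1}}{2N}.\tag{3.1}$$
It is the polar angle of the optical metric, which is a round three-sphere for this conformally flat interior [15]. The equation reduces to
$$\frac{d^2q}{d\psi^2}=\left[\frac{l(l+1)}{\sin^2\psi}-4\right]q .\tag{3.2}$$
The compactness now enters only through the position of the surface,
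$$\cos\psi_a=(1-3C)/n .$$

The regular solutions of (3.2) are
$$
q_2=\frac{I(\psi)}{\sin^2\psi},\qquad
q_l=\left(l\cot\psi-\frac{d}{d\psi}\right)q_{l-1}\quad(l\ge3),\tag{3.3}
$$
$$I(\psi)=\int_0^\psi\sin^4t\,dt=\frac{3\psi}{8}-\frac{\sin2\psi}{4}+\frac{\sin4\psi}{32}.$$
Indeed, $\sin^{-2}\psi$ solves (3.2) for $l=2$, and reduction of order gives $q_2$. For higher $l$, the operators $A_\pm=l\cot\psi\pm d/d\psi$ satisfy
$$A_\pm A_\mp=-\frac{d^2}{d\psi^2}+\frac{l(l\mp1)}{\sin^2\psi}-l^2 .$$
Hence $A_-q_{l-1}$ solves (3.2) with degree $l$, and it is bounded at the center. It is nonzero because $A_+A_-q_{l-1}=(4-l^2)q_{l-1}$.

At the surface, the term $\rho_1$ in (2.6) lowers $d\ln u/d\ln r$ by 3. Outside, with $P=r(r-2M)$, Eq. (2.6) is
$$(Pu_{,r})_{,r}=\left[l(l+1)+4M^2/P\right]u .$$
This associated Legendre equation has a monic polynomial solution $P_l(r)$ of degree $l$. In particular $P_2=P$ and $P_3=(r-M)P$. The Love number is defined by
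$$u=P_l\left[1+2(2l+1)k_la^{2l+1}\int_r^\infty\frac{dr}{PP_l^2}\right].\tag{3.4}$$

Matching $\eta_l\equiv-a\,\partial_r\ln(u/P_l)$ just outside the surface gives, for every $l\ge2$,
$$
\boxed{\begin{aligned}
\frac1{2(2l+1)k_l}&=\frac{a^{2l}}{n^2\eta_lP_l(a)^2}-a^{2l+1}\int_a^\infty\frac{dr}{PP_l^2},\\
\eta_l&=4+\frac{aP_{l,r}(a)}{P_l(a)}-\frac{\sin\psi_a}{n}\frac{d\ln q_l}{d\psi}\Big|_{\psi_a}.
\end{aligned}}\tag{3.5}
$$
The integrand is rational, so $k_l$ is an elementary function of $C$.

For the quadrupole, define the elementary integrals
$$\mathcal J_j=\int_0^1\frac{t^{2j-2}\,dt}{(1-2Ct)^j},\qquad
\mathcal J_3=\frac{n^{-4}-8n^{-2}+8n^2-n^4-24\ln n}{64C^5}.$$
With $\eta=\eta_2$ and $\bar u=u(a)/a^2$, we obtain
$$
\boxed{\;\eta=8-\frac{\sin^5\psi_a}{n\,I(\psi_a)},\qquad
\bar u=\frac{n^2}{1-n^6\eta\mathcal J_3},\qquad
k_2=\frac{n^4\eta\,\bar u}{10}.\;}\tag{3.6}
$$

To expand these results, put $S=\sin\psi$, so that $S^2=C(4-9C)/(1-2C)$ at the surface. We have
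$$q_2\propto S^3\left(1+\tfrac5{14}S^2+\tfrac5{24}S^4+\cdots\right),\qquad
q_3\propto S^4\left(1+\tfrac23S^2+\tfrac{16}{33}S^4+\cdots\right).$$
With errors $O(C^3)$, it follows that
$$
\eta=3+\tfrac{15}{7}C+\tfrac{635}{147}C^2,\qquad
\eta_3=3+\tfrac53C+\tfrac{283}{99}C^2,\qquad
\bar u=\tfrac52\left(1-\tfrac{17}{7}C+\tfrac{124}{147}C^2\right),\tag{3.7}
$$
$$
k_2=\tfrac34\left(1-\tfrac{40}{7}C+\tfrac{5030}{441}C^2\right),\qquad
k_3=\tfrac38\left(1-\tfrac{70}{9}C+\tfrac{2366}{99}C^2\right).\tag{3.8}
$$
These coefficients of $k_2$ agree with Eq. (4.15) of Ref. [7].

## 4. The nonlinear static response

### 4.1 General equation of state

The perturbation (2.4) leaves $\alpha+\beta$ unchanged. The first line of (2.2) therefore has no cubic part. Suppressing the factors of $Y$, we can write the second line as $e^{2v}\mathcal G$, where
$$\mathcal G=Nr^2\left[(s'+v')^2-(g-u')^2+8\pi e^{2u}p(ne^u/N)\right].$$
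By (2.3) and (2.5), its terms of degree 0 to 3 are
$$
\begin{aligned}
\mathcal G_0&=(Nr^2s')',\\
\mathcal G_1&=(Nr^2v')'+2Nr^2s'v',\\
\mathcal G_2&=Nr^2\left[v'^2-u'^2+4\pi(5\rho+9p+\rho_1)u^2\right],\\
\mathcal G_3&=\tfrac{4\pi}{3}Nr^2(19\rho+27p+7\rho_1+\rho_2)u^3 .
\end{aligned}
$$
The cubic density is
$$T_3=\mathcal G_3+2v\mathcal G_2+2v^2\mathcal G_1+\tfrac43v^3\mathcal G_0 .$$

Integration by parts turns the last two terms into $-4Nr^2vv'^2$. Equations (2.5) and (2.6) with $l=2$ give
$$\mathcal G_2-2Nr^2v'^2=6Nu^2-(Nr^2uu')'.$$
Since $Nr^2v'=2mu$, a further integration by parts yields
$$T_3\simeq\mathcal G_3+12Nvu^2+4mu^2u'.\tag{4.1}$$

We eliminate $v$ with the second equation of (2.5), and use $mu^2u'\simeq-\frac13m'u^3$. This gives
$$T_3\simeq\mathcal G_3+\left(12ms'-\tfrac{28}{3}m'\right)u^3.\tag{4.2}$$
Thus, for any barotropic star,
$$
\boxed{\;p_2=\frac{3M}{70a^8}\,{\rm FP}\!\int_0^\infty u^3\left[12ms'+\frac{4\pi}{3}Nr^2(\rho_2+7\rho_1-9\rho-57p)\right]d\chi .\;}\tag{4.3}
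$$
If $\rho(h)$ is not smooth at the surface, the formula is understood as a limit of smooth equations of state.

The exterior part of the integral can be done for all stars at once. There $12ms'd\chi=6M\,dP/P$. By (3.4), $u=PW$ with $W_{,r}=-K/P^3$ and $K=10k_2a^5$. Differentiation verifies that a primitive of the integrand is
$$2Mu^3+6MK(r-M)W^2-\frac{3MK^2W}{P^2}+3MK^3\int_r^\infty\frac{dr}{P^5}.$$
Its expansion at infinity has the form (2.8). We fix the prescription for FP by discarding it there. Using $K=\eta P^3W/a$ at the surface, we find
$$
{\rm FP}\!\int_{\rm ext}T_3\,d\chi=Mu(a)^3\left[-2-6(1-C)\eta+3n^2\eta^2-3n^{12}\eta^3\mathcal J_5\right].\tag{4.4}
$$

As a test of (4.3), consider the Newtonian polytrope of index 1. Only $\rho_2$ contributes in this limit. We have $4\pi\rho_2=(\pi^2/M)\,\delta(r-a)$ and $u(a)=15a^2/\pi^2$, so that
$$p_2=\frac{675}{14\pi^4}\approx0.49497 .$$
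The second-order numerical integration of Ref. [11] gives $0.494857$ at $C=2\times10^{-5}$. The difference is of the size expected from the $O(C)$ correction.

### 4.2 Incompressible star

Inside the star $\rho_1=\rho_2=0$. In the units of §3, the bracket in (4.3) equals $r^2(\frac{15}{2}n-6\cos\psi)$. Since $d\chi/r=d\psi/\sin\psi$ and $a^3=2M$,
$$
\int_{\rm int}T_3\,d\chi=Mu(a)^3\mathcal K,\qquad
\mathcal K=\int_0^{\psi_a}\left[\frac{q_2(\psi)}{q_2(\psi_a)}\right]^3\frac{15n-12\cos\psi}{\sin\psi}\,d\psi .\tag{4.5}
$$

To treat the surface, let the density fall to zero across a thin layer. Put $f=Nr^2u^3$. Because $(\ln h)'=-g$, we have $\rho_1d\chi=-d\rho/g$ and $\rho_2d\chi=-d\rho_1/g$. Therefore
$$\int_{\rm layer}f(\rho_2+7\rho_1)\,d\chi=\int_0^\rho\frac fg\left[7+\frac1g\left(\ln\frac fg\right)'\right]d\tilde\rho ,$$
where $\tilde\rho$ is the local density and $f/g=N^2r^4u^3/m$.

As the layer shrinks, $N$, $r$, $m$ and $u$ become constant in it, and $g\to C/(na)$. Equations (2.3) and (2.6) give
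$$\frac{r'}r=\frac na,\qquad \frac{m'}m=\frac{3n}{a}\frac{\tilde\rho}{\rho},\qquad
\frac{u'}u=\frac na\left(\frac{2-2C}{n^2}-\eta+\frac{3\tilde\rho}{\rho}\right).$$
The integrand is linear in $\tilde\rho$, and the limit does not depend on the profile of the layer:
$$\int_{\rm layer}T_3\,d\chi=\frac{a\,u(a)^3}{C}\,n^2\left(13-11C-3n^2\eta\right).\tag{4.6}$$

Adding (4.4)–(4.6), we obtain, to all orders in $C$,
$$
\boxed{\begin{aligned}
p_2=\frac{3\bar u^3}{70}\Big\{&n^2(13-11C-3n^2\eta)\\
&+C^2\left[\mathcal K-2-6(1-C)\eta+3n^2\eta^2-3n^{12}\eta^3\mathcal J_5\right]\Big\}.
\end{aligned}}\tag{4.7}
$$
Every quantity here is elementary except the explicit integral $\mathcal K$.

As $C\to0$ we have $\mathcal K\to\frac13$ and $\mathcal J_5\to\frac19$. By (3.7), the braces equal $4(1-\frac{13}{7}C-\frac{107}{147}C^2)+O(C^3)$. Hence
$$p_2=\frac{75}{28}\left[1-\frac{64}{7}C+\frac{4855}{147}C^2+O(C^3)\right].\tag{4.8}$$
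The Appendix confirms the coefficient $-64/7$ by an independent method.

## 5. The internal flow

### 5.1 Dynamical response

Let $Y$ vary slowly with time. We replace $d\chi$ by $d\chi+w\dot Y\,dt$ in the metric and set $\Psi=n(-t+\varphi\dot Y)$. To two time derivatives, the extra change of $\ln h$ is
$$-\varphi\ddot Y+w\varphi'\dot Y^2-\tfrac12N^2|\nabla(\varphi\dot Y)|^2 .$$
The gravitational Lagrangian gains $\frac12Nr^2[K_{ij}K^{ij}-(K^i{}_i)^2]$, where $K_{ij}$ is the extrinsic curvature. After integration by parts in time and angle,
$$
\begin{aligned}
T_2={}&-\frac{r^2}{N}\Big(u+v-\frac{r'w}{r}\Big)\Big(3u+v-\frac{r'w}{r}-2w'\Big)+\frac{3w^2}{2N}\\
&+2N\varphi\,(\kappa\Theta+4\pi r^2\rho_1u)+\kappa N\left[2r^2w\varphi'-N^2(r^2\varphi'^2+6\varphi^2)\right].
\end{aligned}\tag{5.1}
$$
Here and below,
$$\Theta=r^2(3u+2v),\qquad \Sigma=r^2\left[u'+gu+(r'/r-g)v\right].$$

We remove $w'$ by parts, using (2.3) and (2.5):
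$$
\begin{aligned}
T_2\simeq{}&-\frac{r^2}{N}(u+v)(3u+v)+\frac{3w^2-4w\Sigma}{2N}-\frac{\kappa r^2}{N}(N^2\varphi'-w)^2\\
&-6\kappa N^3\varphi^2+2N\varphi\,(\kappa\Theta+4\pi r^2\rho_1u).
\end{aligned}
$$
The third term is the stationary value over $Z$ of $(\kappa/N)[Z^2/r^2-2Z(N^2\varphi'-w)]$. The quantity $Z/r^2$ is the radial Lagrangian displacement.

In the incompressible star $\kappa N$ is constant, and $\rho_1$ is concentrated on the surface. Stationarity in $w$, in $\varphi$, and in the surface value of $\varphi$ gives
$$w=\tfrac23(\Sigma-\kappa Z),\qquad \varphi=\frac{Z'+\Theta}{6N^2},\qquad Z(a)=\frac{a^2u(a)}{g(a)}.$$
What remains is
$$
T_2\simeq\frac{\kappa}{N}\left[\frac{Z^2}{r^2}+\frac{(Z'+\Theta)^2}{6}\right]-\frac{2}{3N}(\Sigma-\kappa Z)^2-\frac{r^2}{N}(u+v)(3u+v),\tag{5.2}
$$
with $\kappa=0$ outside. Its Euler–Lagrange equation is
$$N^2\left(\frac{Z'+\Theta}{N^2}\right)'=\frac{6Z}{r^2}+4(\Sigma-\kappa Z).\tag{5.3}$$
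No expansion in $C$ has been made so far.

We now expand. Set $a=1$, and rescale $u$ temporarily so that $u(a)=1$. Inside the star,
$$r'=\sqrt{1-2Cr^2},\qquad N=\tfrac12(3n-r'),\qquad\kappa=3Cn/N .$$
Equations (3.3) and (2.5) give, through $O(C)$,
$$u=r^2+\tfrac{C}{14}(r^2-r^4),\qquad v=\tfrac C2r^4,$$
$$\Sigma=2r^3+\tfrac{C}{14}(2r^3-11r^5),\qquad \Theta=3r^4+\tfrac{C}{14}(3r^4+11r^6).$$
The regular solution of (5.3) with $Z(1)=n/C$ is
$$Z=\frac nC\left[r^3+\mu C(r^5-r^3)+O(C^2)\right],\qquad \mu=\frac47 .\tag{5.4}$$
The remainder vanishes at $r=1$. By stationarity it does not affect the integral through $O(C)$.

The interior contributions to $\int T_2\,d\chi$ are listed below. The first four rows are evaluated at $\mu=0$.

| Terms of (5.2) | Contribution through $O(C)$ |
|---|---|
| $Z^2$ and $Z'^2$ in the first bracket | $\frac{3}{2C}-\frac97+\frac17C$ |
| $Z'\Theta$ and $\Theta^2$ | $\frac97+\frac{335}{294}C$ |
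| $(\Sigma-\kappa Z)^2$ | $-\frac2{21}+\frac{316}{1323}C$ |
| $(u+v)(3u+v)$ | $-\frac37-\frac{461}{441}C$ |
| all terms containing $\mu$ | $(\frac29\mu^2-\frac{16}{63}\mu)C=-\frac{32}{441}C$ |
| Sum | $\frac{3}{2C}-\frac{11}{21}+\frac{1067}{2646}C$ |

Outside the star, through $O(C)$,
$$u=A(r^2-2Cr)+B(r^{-3}+3Cr^{-4}),\qquad v=C\left(2Ar-\tfrac12Br^{-4}\right),$$
where $A=1/\bar u=\frac25(1+\frac{17}{7}C)$ and $B=2k_2A=\frac35(1-\frac{23}{7}C)$. Equation (5.2) becomes
$$T_2\,d\chi=-\left[A^2\left(\tfrac{17}{3}r^6+\tfrac{14}{3}Cr^5\right)-AB\left(2r+\tfrac{32}{3}C\right)+B^2\left(9r^{-4}+68Cr^{-5}\right)\right]dr .$$
The finite part of its integral is $-\frac{25}{21}-\frac{275}{441}C$.

The total is $\frac{3}{2C}(1-\frac87C-\frac{583}{3969}C^2)$. By (2.9) it must be multiplied by $C\bar u^2/10$, which gives
$$\boxed{\;\ddot k_2=\frac{15}{16}\left[1-6C+\frac{51554}{3969}C^2+O(C^3)\right].\;}\tag{5.5}$$

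There are two checks. At $C=0$, the ratio $k_2/\ddot k_2=4/5$ is Kelvin's squared quadrupole frequency in units of $M/a^3$. Also, the time–angle Einstein equation
$$(Nw)'/N=4u+2v-4\kappa N^2\varphi$$
was not used in the derivation. With (5.4), both sides equal $-2r^2+C(\frac{47}{7}r^2-2r^4)$ through $O(C)$.

### 5.2 Gravitomagnetic response

The magnetic couplings first contribute at 2PN order, so their leading values suffice. We follow the known treatment of the irrotational state [16].

Up to sign, the external field is
$$g_{0i}=\frac{2}{(l+1)!}\left[\mathbf x\times\nabla(\mathcal B_Lx^L)\right]_i .$$
Irrotationality requires the axial velocity of the fluid to be $-g_{0i}$. For a linear response, the effective Lagrangian is half the coupling of the induced current to the field, namely $-\frac12\int\rho\,g_{0i}g_{0i}\,d^3x$.

The angular average of $|\epsilon_{ijk}\hat x^j\mathcal B_{kL-1}\hat x^{L-1}|^2$ is $\frac15\mathcal B_L^2$ for $l=2$ and $\frac8{105}\mathcal B_L^2$ for $l=3$. Thus
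$$\sigma_2=-\tfrac{2}{105}Ma^4,\qquad\sigma_3=-\tfrac1{1260}Ma^6 .\tag{5.6}$$

## 6. The total energy and angular momentum

### 6.1 Arbitrary masses

Let $\Omega$ be the orbital angular velocity. Define
$$M_{\rm t}=M_1+M_2,\qquad X_A=M_A/M_{\rm t},\qquad\nu=X_1X_2,$$
$$R=(M_{\rm t}/\Omega^2)^{1/3},\qquad x=M_{\rm t}/R,\qquad\epsilon_A=a_A/R .$$
All of these are gauge invariant. At fixed $\epsilon_A$ and $X_A$, each power of $x$ or $C_A$ is one PN order.

Along the sequence $dE=\Omega\,dJ$ [17]. The function $F(\Omega)=E-\Omega J$ therefore determines both quantities:
$$J=-\frac{dF}{d\Omega},\qquad E=F-\Omega\frac{dF}{d\Omega}.\tag{6.1}$$
To first order in the couplings, each star contributes $-L_{\rm tid}\,d\tau/dt$ to $F$, evaluated on the point-mass orbit with the same $\Omega$.

For $k_2$ and $k_3$ we use the result of Bini, Damour and Faye [5]. Circular orbits extremize, with respect to $y$, the effective-one-body Hamiltonian
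$$H=M_{\rm t}\sqrt{1+2\nu\left(\sqrt{\mathcal A(y)(1+j^2y^2)}-1\right)},\qquad j=\frac{J}{\nu M_{\rm t}^2}.$$
For point masses, $\mathcal A=1-2y+2\nu y^3$ at 2PN order. Star 1 adds $-2k_l(M_2/M_1)(a_1/M_{\rm t})^{2l+1}y^{2l+2}\hat{\mathcal A}_l$, where
$$\hat{\mathcal A}_2=1+\tfrac52X_1y+\left(3+\tfrac18X_1+\tfrac{337}{28}X_1^2\right)y^2+O(y^3),$$
$$\hat{\mathcal A}_3=1+\left(\tfrac{15}{2}X_1-2\right)y+O(y^2).$$

The change of $F$ at fixed $\Omega$ equals the change of $H$ at fixed $J$. It is $-k_lM_2^2\epsilon_1^{2l+1}f_l/R$, where to the required order
$$f_l=\left(\frac yx\right)^{2l+2}\frac{M_{\rm t}\,\hat{\mathcal A}_l}{H\sqrt{1-3y}} .$$
On the point-mass orbit,
$$\ln\frac H{M_{\rm t}}=-\frac\nu2x+\left(\frac{3\nu}8-\frac{\nu^2}{12}\right)x^2,\qquad y=x\left(\frac H{M_{\rm t}}\right)^{2/3}(1+\nu x^2).$$
It follows that
$$
\begin{aligned}
f_2&=1+\left(\tfrac32+X_1+\tfrac32X_1^2\right)x+\left(\tfrac{51}{8}+\tfrac{33}{4}X_1+\tfrac{83}{21}X_1^2+\tfrac{17}{6}X_1^3+\tfrac78X_1^4\right)x^2,\\
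f_3&=1+\left(-\tfrac12+\tfrac{16}{3}X_1+\tfrac{13}{6}X_1^2\right)x .
\end{aligned}\tag{6.2}
$$

The other four invariants are needed only at leading order. The field of a mass $M_2$ moving with relative speed $\sqrt x$ gives
$$\dot{\mathcal E}_{ij}^2=\frac{18\Omega^2M_2^2}{R^6},\quad {\rm tr}\,\mathcal E^3=-\frac{6M_2^3}{R^9},\quad
\mathcal B_{ij}^2=\frac{18xM_2^2}{R^6},\quad \mathcal B_{ijk}^2=\frac{240xM_2^2}{R^8}.$$

Collecting all terms, we arrive at
$$
\boxed{\begin{aligned}
F={}&M_{\rm t}-\frac32\nu M_{\rm t}x\left[1+\frac{9+\nu}{12}x+\frac{81-57\nu+\nu^2}{72}x^2\right]-\frac{M_2^2\mathcal F_1+M_1^2\mathcal F_2}{R},\\
\mathcal F_1={}&\epsilon_1^5\left(k_2f_2-\frac{12}{35}C_1x\right)+\epsilon_1^7\left(k_3f_3-\frac{4}{21}C_1x\right)+\frac{\epsilon_1^8}{X_1}\left(3\ddot k_2+\frac23X_2p_2\right).
\end{aligned}}\tag{6.3}
$$
The Love numbers are those of (3.5), (4.7) and (5.5) at $C=C_1$. The function $\mathcal F_2$ follows by exchanging the stars.

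Every omitted term is of 3PN order or higher, or is $O(R^{-10})$. By (6.1), a term of $F$ proportional to $R^{-i}$ enters $E$ with the factor $1-2i/3$ and enters $\Omega J$ with the factor $-2i/3$.

### 6.2 Identical stars

For identical stars $x=2C\epsilon$, and
$$E=2M+\frac{M^2}{3a}\sum_i(2i-3)c_i\epsilon^i,\qquad J=\frac{2M^2}{3a\Omega}\sum_i i\,c_i\epsilon^i .\tag{6.4}$$
The coefficients $c_i$ follow from (3.8), (4.8), (5.5) and (6.3).

| $i$ | Newtonian | coefficient of $C$ | coefficient of $C^2$ |
|---|---|---|---|
| 1 | $3/2$ | 0 | 0 |
| 2 | 0 | $37/16$ | 0 |
| 3 | 0 | 0 | $1069/192$ |
| 6 | $3/2$ | $-60/7$ | $2515/147$ |
| 7 | 0 | $57/8$ | $-1473/35$ |
| 8 | $3/4$ | $-35/6$ | $1320299/14784$ |
| 9 | $415/28$ | $-75335/784$ | $5722639/24696$ |

The orders treated in Ref. [3] are the Newtonian and 1PN entries with $i\le7$.

## 7. Summary and discussion

### 7.1 Summary

(1) The static electric Love numbers of the incompressible star are elementary functions of the compactness at every multipole order.

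(2) The quadratic Love number of any barotropic relativistic star is a single integral of the linear solution. For the incompressible star it is given to all orders in $C$ by (4.7).

(3) All coefficients of $p_2$ and $\ddot k_2$ below the order $C^3$, where a matching convention first enters, are given by (4.8) and (5.5).

(4) Equation (6.3) is the complete 2PN irrotational sequence through $R^{-9}$, for arbitrary masses and radii.

### 7.2 Discussion

Our 1PN energy differs from that of Ref. [3] even at large separation. The cause can be traced. The vector $C_i$ in §2.1 of that paper is $(1+v^2/2+3U)(v^i-\ell^i)$. In its notation, the coordinate velocity is therefore
$$v^i=\partial_i\phi-\left[\left(\tfrac12v^2+3U+P/\rho\right)\partial_i\phi+\hat\beta_i\right].$$
The bracket is not included when the Newtonian parts of $E$ and $J$ are evaluated in its §5.

For two distant spheres, the average of the bracket is $C(-\frac35+\frac{27}{4}\epsilon)$ times the orbital velocity. The contribution missing from the normalized 1PN energy $\tilde E_{\rm PN}$ of Ref. [3] is thus $\frac35\epsilon-\frac{27}{4}\epsilon^2+\cdots$.

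This can be checked by hand against the first row of its Table I, where $\epsilon=0.1648$. Referred to fixed $\Omega$, that row gives
$$\tilde E_{\rm PN}+\frac{\epsilon\,\delta\tilde\Omega}{3\tilde\Omega_{\rm DR}}=0.102 .$$
Reference [3] uses the baryon mass $M_*$ and the corresponding compactness $C_*$, for which $M=M_*(1-\frac35C_*-\frac3{70}C_*^2+\cdots)$. With this conversion, (6.4) gives
$$-\tfrac{3}{35}+\tfrac12\epsilon+\tfrac{37}{48}\epsilon^2=0.018$$
for the same quantity, apart from small tidal terms. The missing contribution is $-0.084$, which accounts for the difference.

Reference [3] concluded that the angular velocity at the innermost stable circular orbit is nearly independent of $C$, in units of $\sqrt{M/a^3}$. That conclusion rests on the energy just discussed. The minimum of the truncated 1PN energy (6.4) lies instead at $\Omega\approx0.33\,(1+0.9C)\sqrt{M/a^3}$, which suggests an increase with $C$. This is only an estimate. The series converges slowly there, and the Newtonian ellipsoidal value is $0.276$. We do not claim a precise location for this orbit.

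Equation (4.7) is exact in the prescription fixed in §4.1. To combine it with the 3PN dynamics of Ref. [6], that prescription must be related to dimensional regularization. This requires the universal coefficients of $C^3k_2$ and $C^8$, which we have not computed. They do not affect (6.3) at its stated accuracy.

## Appendix A. An independent check at 1PN order

At fixed baryon mass $M_*$ and density, the 1PN correction to the Lagrangian of a static incompressible star is
$$L_{\rm PN}=\int\left(3pU-\tfrac12\rho U^2\right)d^3x ,$$
evaluated on the Newtonian solution. Here $U$ includes the tidal potential. Let $M_*=4\pi\rho a_*^3/3$. The Newtonian Lagrangian is
$$L_{\rm N}=\frac{3M_*^2}{5a_*}+L_2+L_3,\qquad L_2\propto a_*^5\,\mathcal E_{ij}^2,\qquad L_3\propto\frac{a_*^8}{M_*}{\rm tr}\,\mathcal E^3 .$$

The Newtonian figure is an ellipsoid with a quadratic pressure profile [18]. In it $U=U_s+p/\rho$, with $U_s$ constant. Put $\Pi=\int p\,d^3x$ and use units $M_*=a_*=1$. Then $\int(p^2/\rho)\,d^3x=\frac{10}{7}\Pi^2$, so
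$$L_{\rm PN}=-\tfrac12U_s^2+2U_s\Pi+\tfrac{25}{7}\Pi^2 .$$
Stationarity of $L_{\rm N}$ gives
$$U_s=\frac{\partial L_{\rm N}}{\partial M_*}\Big|_\rho=1+\tfrac53(L_2+L_3),\qquad
\Pi=\rho\frac{\partial L_{\rm N}}{\partial\rho}\Big|_{M_*}=\tfrac15-\tfrac53L_2-\tfrac83L_3 .$$
Through cubic order in the tide,
$$L_{\rm PN}=\tfrac3{70}-\tfrac{47}{7}L_2-\tfrac{71}{7}L_3 .$$

Finally, $a_*^5=a^5(1+C)$ and $a_*^8/M_*=(a^8/M)(1+C)$ to first order. The relative corrections to $k_2$ and $p_2$ are therefore $-\frac{40}{7}C$ and $-\frac{64}{7}C$, in agreement with (3.8) and (4.8).
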